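\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Diff}{\operatorname{Diff}^{+}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Boundary Dehn twists as commutators]{A short proof that boundary Dehn twists are often commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindblad proved that the boundary Dehn twist is a commutator in the smooth mapping class group rel boundary for punctured complete intersections of even complex dimension, for several related families of manifolds, and for their connected sums. We give a short proof of all cases of this theorem. The required symmetric complete intersections are found by transversality, and the mapping classes are computed by adding angles of rotation in a single plane. The proof also applies to $M\,\#\,M$ for every closed connected oriented manifold $M$ of dimension at least $3$.
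\end{abstract}

\maketitle

\section{Background and main results}
\label{sec:intro}

Let $X$ be a smooth closed connected oriented manifold of dimension $N\geq3$, and let $X^\circ$ be $X$ with an open coordinate ball removed. We write $\Diff(X^\circ,\partial)$ for the group of diffeomorphisms of $X^\circ$ equal to the identity near the boundary. Rotating the concentric spheres of a collar of $\partial X^\circ$ through a loop which generates $\pi_1(\SO(N))\cong\ZZ/2$ defines the \emph{boundary Dehn twist}
\[\delta_X\in\pi_0(\Diff(X^\circ,\partial)).\]
We ask when $\delta_X$ is a commutator $[a,c]=aca^{-1}c^{-1}$. The answer does not depend on the orientation of $X$ or, by the disc theorem, on the ball.

In dimension 4, gauge theory shows that $\delta_X$ is nontrivial for the $K3$ surface \cite{BK22,KM20}, for $K3\,\#\,(S^2\times S^2)$ \cite{JLin23}, for many complete intersections and elliptic surfaces \cite{BK25}, for $K3\,\#\,K3$ \cite{Tilton25}, and for further sums of elliptic surfaces \cite{Konno26}. Y.~Lin \cite{YLin25} proved that $\delta_{K3}$ nevertheless vanishes in the abelianization. Lindblad \cite[Theorem 1.1]{Lindblad26} then expressed $\delta_X$ as a single commutator for a large class of manifolds. We reprove that theorem, listing all the families it covers and enlarging one of them.

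\begin{theorem}[Main Theorem]\label{thm:main}
Suppose the closed connected manifold $X$ is one of the following:
\begin{enumerate}[\upshape(i)]
\item a smooth complete intersection of even complex dimension $k>0$ in $\PP^n$;
\item a smooth complete intersection of even complex dimension $k>0$ in $\PP^{n_0}\times\cdots\times\PP^{n_\nu}$, whose equations have positive degree in every factor, such that for some $j$ the number $m_j$ of equations of odd degree in the $j$th factor satisfies
\begin{equation}\label{eq:condition}
m_j=0\quad\text{or}\quad k\leq2(n_j-m_j);
\end{equation}
\item a holomorphic double branched cover of even complex dimension, with an antiholomorphic involution commuting with the deck transformation, whose branch divisor contains a real point;
\item $M\,\#\,M$, for any smooth closed connected oriented manifold $M$ of dimension at least $3$;
\item a connected sum of manifolds of one dimension from {\upshape(i)--(iv)}.
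\end{enumerate}
Then one can construct $a^\circ,c^\circ\in\Diff(X^\circ,\partial)$ such that $[a^\circ,c^\circ]$ represents $\delta_X$.
\end{theorem}

If there are $m$ equations and $n=n_0+\cdots+n_\nu$, then $k=n-m$, so the inequality in \eqref{eq:condition} is the inequality $m-2m_j\geq n-2n_j$ of \cite[Proposition 3.1]{Lindblad26}. Cases (iv) and (v) are more general than in \cite{Lindblad26}, where $M$ is a double branched cover and the sums in (v) have dimension at least 4.

For (i)--(iii) we keep Lindblad's idea of using two commuting involutions: on a complete intersection, the sign change $a$ of one coordinate and complex conjugation $c$. The proof is simpler in three places.

\emph{Finding the involutions.} In \cite{Lindblad26} their common fixed point is prescribed in advance, and the singular equations are estimated over a decomposition of the ambient space. This is done once for (i) and again for (ii), where it uses Chevalley's theorem, the fiber-dimension theorem and the dimension of a determinantal variety. We find the fixed point afterwards, by homogeneity. It then suffices to write down one system of equations that is nonsingular along the base locus, and transversality does the rest. In case (i) the base locus is at most a point. Our treatment of it in case (ii) is in the spirit of the Bertini theorems of \cite{KA79,DH91}.

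\emph{Computing the commutator.} We cut off $a$ and $c$ in different shells about the fixed point. Then $a^\circ$ is a square root of the twist and $c^\circ$ conjugates it to its inverse, so $[a^\circ,c^\circ]$ \emph{equals} the twist. No lift to $\operatorname{Spin}(3)$, normal form for $c$, or isotopy is needed. The underlying fact, that a reflection inverts a path of plane rotations, was used by Baraglia and Konno \cite[Subsection 4.1]{BK25} to identify a commutator on the 4-ball.

\emph{Taking connected sums.} In \cite{Lindblad26} one proves a converse to the cutting-off construction, glues equivariantly, and cuts off again. We use instead that the twist of a sum is the product of the twists of its summands. This gives (v), and it gives (iv) with no symmetry of $M$. The relation is well known; see \cite{HW10,Landgraf21} in dimension 3, whose argument by rotation about an axis we reproduce, and \cite[Lemma 6.3]{Konno22} in dimension 4.

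Section \ref{sec:ci} produces the involutions in cases (i) and (ii) together. Section \ref{sec:comm} constructs the commutators and finishes the proof. Y.~Lin's question \cite{YLin25,Lindblad26}, whether $\delta_X$ vanishes in the abelianization for every simply-connected closed 4-manifold, is not settled here; case (iv) shows that no counterexample has the form $M\,\#\,M$.

\section{Complete intersections}
\label{sec:ci}

The goal of this section is the following statement.

\begin{proposition}\label{pro:ci}
A manifold as in case {\upshape(i)} or {\upshape(ii)} of Theorem \ref{thm:main} is diffeomorphic to a complex manifold carrying a holomorphic involution $a$ and an antiholomorphic involution $c$ which commute and fix a point $x$ at which the $(-1)$-eigenspace of $da_x$ is a complex line.
\end{proposition}

Case (i) is the case $\nu=0$ of (ii), since there $k=n_0-m\leq n_0-m_0$. So we work in case (ii), numbering the factors so that \eqref{eq:condition} holds for $j=0$. We recall two standard facts in Subsection \ref{sub:defs}, arrange the symmetry $a$ in Subsection \ref{sub:sym}, and obtain $c$ and $x$ in Subsection \ref{sub:invol}.

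\subsection{Definitions and standard facts}
\label{sub:defs}

Write the ambient space as $P=\PP^r\times P'$, where $r=n_0$ and $P'$ is the product of the other factors (a point if $\nu=0$). We use homogeneous coordinates $[t:z_1:\cdots:z_r]$ on $\PP^r$ and write $w$ for those on $P'$. Let the $i$th equation have degree $d_i$ in $(t,z)$ and multidegree $d_i'$ in $w$, and order the equations so that $d_i$ is odd exactly when $i\leq m_0$.

Let $V$ be the complex vector space of all tuples $q=(q_1,\dots,q_m)$ of polynomials of these degrees. Each $q$ is a section of the bundle $E=\bigoplus_i\OO(d_i,d_i')$ over $P$, with zero set $X_q$. Call $q$ \emph{regular along} a subset of $P$ if its Jacobian has rank $m$ at each of its zeros in that subset, and \emph{regular} if it is regular along $P$. The smooth complete intersections of these degrees are the $X_q$ with $q$ regular.

The first fact is an observation of Thom. The non-regular tuples form an algebraic subset $\Delta\subset V$, because they are the projection of an algebraic subset of $V\times P$ and $P$ is projective. Hence $V\setminus\Delta$ is connected. The manifolds $X_q$ are the fibers of a proper submersion over it, so they are all diffeomorphic by Ehresmann's theorem. We are therefore free to choose any regular tuple.

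The second fact is a form of Sard's theorem.

\begin{lemma}\label{lem:sard}
Let $W$ be a finite-dimensional space of holomorphic sections of a vector bundle over a complex manifold $Y$, whose values span every fiber. Then the members of $W$ transverse to the zero section are dense in $W$. If the rank of the bundle exceeds $\dim Y$, these members have no zeros.
\end{lemma}

\begin{proof}
The evaluation map from $W\times Y$ to the total space is a submersion, so this is the parametric transversality theorem \cite[Chapter 3, Theorem 2.7]{Hirsch76}.
\end{proof}

\subsection{Symmetric cutting polynomials}
\label{sub:sym}

Let $V^+\subset V$ be the subspace of tuples in which only even powers of $t$ occur.

\begin{lemma}\label{lem:sym}
The space $V^+$ contains a regular tuple.
\end{lemma}

\begin{proof}
Put $Z=\{z_1=\cdots=z_r=0\}\cong P'$. At a point outside $Z$, each multidegree has a nonvanishing monomial not involving $t$, so $V^+$ spans the fiber of $E$. If $m_0=0$, the monomials divisible by $t^{d_i}$ show the same at points of $Z$, and Lemma \ref{lem:sard} finishes the proof. We may thus assume $k\leq2(r-m_0)$.

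By Lemma \ref{lem:sard}, the tuples regular along $P\setminus Z$ are dense in $V^+$. Those regular along $Z$ form an open set, as $Z$ is compact. So it is enough to find one tuple in $V^+$ which is regular along $Z$. We take
\[
q_i=t^{d_i-1}\sum_{l=1}^r h_{il}(w)z_l\quad(i\leq m_0),\qquad
q_i=t^{d_i}g_i(w)\quad(i>m_0),
\]
with $h_{il}$ and $g_i$ of multidegree $d_i'$. The zeros of $q$ in $Z$ form the set $F=\{g=0\}\subset P'$. At these points its Jacobian in the chart $t=1$ is
\[\begin{pmatrix}h(w)&0\\0&dg_w\end{pmatrix},\]
and we need both blocks to be surjective. (In case (i), take $g_i=1$ and any constant matrix $h$ of rank $m_0$, and the proof ends here.)

By Lemma \ref{lem:sard} on $P'$, choose $g$ with $dg$ surjective along $F$. If $F$ is empty we are done. Otherwise it is a complex manifold with
\[\dim F=(n-r)-(m-m_0)=k-(r-m_0)\leq r-m_0.\]
Now choose the rows of $h$ in turn. Suppose $i\leq m_0$ and the first $i-1$ rows are independent at every point of $F$. Their span is unchanged by rescaling the homogeneous coordinates, so it is a subbundle $S$ of the trivial bundle $\CC^r$ over $F$. The candidates for the $i$th row give sections spanning every fiber of $(\CC^r/S)\otimes\OO(d_i')$. This bundle has rank $r-i+1>\dim F$, so by Lemma \ref{lem:sard} some candidate lies nowhere in $S$. After $m_0$ steps, $h$ has rank $m_0$ throughout $F$.
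\end{proof}

\subsection{Involutions of complete intersections}
\label{sub:invol}

\begin{proof}[Proof of Proposition \ref{pro:ci}]
Take a regular $q\in V^+$. The hypersurface $H=\{t=0\}\cong\PP^{r-1}\times P'$ has dimension $n-1\geq m$, and each $\OO(d_i,d_i')$ is very ample, so the $m$ polynomials $q_i$ have a common zero $x\in H$. Linear changes of the coordinates $z$, and of the coordinates on each factor of $P'$, preserve $V^+$ and regularity and act transitively on $H$. So we may assume that $x$ has real coordinates.

The subspace $W=\{p\in V^+:p(x)=0\}$ then has a basis of tuples with real coefficients. Since $q\in W\setminus\Delta$, some polynomial function vanishing on $\Delta$ is nonzero on $W$. A nonzero polynomial cannot vanish at all real points, so $W$ contains a regular tuple $p$ with real coefficients. By Subsection \ref{sub:defs}, $X$ is diffeomorphic to $X_p$.

The map $a\colon t\mapsto-t$ and complex conjugation $c$ commute, preserve $X_p$, and fix $x$. In an affine chart about $x$, the $(-1)$-eigenspace of $da_x$ on $T_xP$ is the line $\CC\,\partial_t$. This line is tangent to $X_p$, because $p$ is even in $t$ and so $\partial_tp(x)=0$.
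\end{proof}

\section{Boundary Dehn twists as commutators}
\label{sec:comm}

This section gives the two constructions of commutators from which Theorem \ref{thm:main} follows. In both, the manifolds are smooth, closed, connected, oriented and of dimension $N\geq3$.

\begin{proposition}\label{pro:root}
Let $a,c$ be commuting orientation-preserving smooth involutions of $X$ with a common fixed point $x$. Suppose the $(-1)$-eigenspace of $da_x$ is a real $2$-plane whose orientation is reversed by $dc_x$. Then there are $a^\circ,c^\circ\in\Diff(X^\circ,\partial)$, equal to $a,c$ outside a ball about $x$, such that $[a^\circ,c^\circ]=(a^\circ)^2$ and this diffeomorphism represents $\delta_X$.
\end{proposition}

\begin{proposition}\label{pro:sum}
Let $X=X_1\,\#\,X_2$. If $\delta_{X_1}$ and $\delta_{X_2}$ are commutators, or if $X_1=X_2$ as oriented manifolds, then $\delta_X$ is a commutator.
\end{proposition}

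The two proofs share one piece of notation. Write $\RR^N=\CC\times\RR^{N-2}$ and let $R_\phi(u,v)=(e^{i\phi}u,v)$. As $\phi$ runs from $0$ to $2\pi$, these rotations trace a generator of $\pi_1(\SO(N))$. If $\theta$ is a smooth real function on a region of $\RR^N$, and both are invariant under these rotations, put
\[T_\theta(y)=R_{\theta(y)}y.\]
Invariance gives $T_\theta T_\eta=T_{\theta+\eta}$. In particular, $T_\theta$ is a diffeomorphism with inverse $T_{-\theta}$.

\subsection{A square root of the boundary Dehn twist}
\label{sub:root}

\begin{proof}[Proof of Proposition \ref{pro:root}]
Choose a metric invariant under $a$ and $c$, scaled so that normal coordinates $y$ at $x$ are defined for $|y|<5$. In these coordinates both involutions are linear, and we may take the $(-1)$-eigenspace of $a$ to be $\CC\times0$. Then $a=R_\pi$. The map $c$ is an element $C\in\SO(N)$ which preserves both factors of $\CC\times\RR^{N-2}$ and is a reflection on the first, so
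\begin{equation}\label{eq:invert}
CR_\phi C^{-1}=R_{-\phi}.
\end{equation}
Let $X^\circ=X\setminus\{|y|<1\}$. Choose a smooth function $\theta$ of $|y|$ equal to $0$ for $|y|\leq3$ and to $\pi$ for $|y|\geq4$. Choose also a smooth path $C_s$ in $\SO(N)$ equal to the identity for $s\leq2$ and to $C$ for $s\geq3$. Define
\[a^\circ(y)=T_\theta(y),\qquad c^\circ(y)=C_{|y|}y\]
in the chart, and $a^\circ=a$, $c^\circ=c$ outside it. Both maps lie in $\Diff(X^\circ,\partial)$ and preserve $|y|$. The square $(a^\circ)^2$ is $T_{2\theta}$ in the chart and the identity outside it, so it represents $\delta_X$. Moreover,
\[c^\circ(a^\circ)^{-1}(c^\circ)^{-1}=a^\circ.\]
Indeed, for $|y|\leq3$ both sides are the identity, for $3\leq|y|\leq4$ this is \eqref{eq:invert}, and elsewhere it reads $ca^{-1}c^{-1}=a$. Composing on the left with $a^\circ$ gives $[a^\circ,c^\circ]=(a^\circ)^2$.
\end{proof}

\subsection{Connected sums}
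\label{sub:sum}

\begin{proof}[Proof of Proposition \ref{pro:sum}]
The points $y_1=(0,(4,0,\dots,0))$ and $y_2=-y_1$ of $\CC\times\RR^{N-2}$ are fixed by every $R_\phi$. We build $X^\circ$ from the ball with two holes
\[\Omega=\{y:|y|\leq9,\ |y-y_1|\geq1,\ |y-y_2|\geq1\}\]
by attaching the complement of a coordinate ball in $X_j$ along the sphere $|y-y_j|=1$. The $j$th attached piece, together with the shell $1\leq|y-y_j|\leq7/2$, is a copy of $X_j^\circ$. These two copies are disjoint.

Fix a smooth $\beta\colon\RR\to\RR$ equal to $2\pi$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$, and define rotation-invariant functions on $\Omega$ by
\[\theta_0(y)=\beta(|y|-5),\qquad\theta_j(y)=\beta(|y-y_j|)\quad(j=1,2).\]
Extend $T_{\theta_0},T_{\theta_1},T_{\theta_2}$ by the identity to $\tau_0,\tau_1,\tau_2\in\Diff(X^\circ,\partial)$. Then $\tau_0$ represents $\delta_X$, while for $j=1,2$ the map $\tau_j$ is supported in $X_j^\circ$ and represents $\delta_{X_j}$ there. The functions $\theta_0$ and $\theta_1+\theta_2$ both equal $0$ near the outer boundary of $\Omega$ and $2\pi$ near its two inner boundaries. So $T_{(1-s)\theta_0+s(\theta_1+\theta_2)}$, for $0\leq s\leq1$, is an isotopy equal to the identity near $\partial\Omega$, and
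\begin{equation}\label{eq:pants}
\tau_1\tau_2\text{ represents }\delta_X.
\end{equation}

Suppose that $[a_j,c_j]$ represents $\delta_{X_j}$, where $a_j,c_j\in\Diff(X_j^\circ,\partial)$, and extend these maps by the identity to $X^\circ$. Maps with disjoint supports commute, so
\[[a_1a_2,c_1c_2]=[a_1,c_1][a_2,c_2].\]
This is isotopic rel boundary to $\tau_1\tau_2$, and so represents $\delta_X$ by \eqref{eq:pants}.

Suppose instead that $X_1=X_2$. The involution
\[\rho(u,v_1,v_2,\dots,v_{N-2})=(\overline u,-v_1,v_2,\dots,v_{N-2})\]
lies in $\SO(N)$ and exchanges the holes of $\Omega$. As it preserves orientation, we may take the second attaching map to be the first followed by $\rho$. Then $\rho$ extends over $X^\circ$ by exchanging the attached pieces. On $8\leq|y|\leq9$ replace it by $y\mapsto\rho_{|y|}y$, where $\rho_s$ is a smooth path in $\SO(N)$ equal to $\rho$ near $s=8$ and to the identity near $s=9$. Call the result $\sigma\in\Diff(X^\circ,\partial)$. We have $\rho R_{-\phi}\rho^{-1}=R_\phi$ and $\theta_1\circ\rho^{-1}=\theta_2$, and $\sigma=\rho$ on the support of $\tau_1$. Hence $\sigma\tau_1^{-1}\sigma^{-1}=\tau_2$, and $[\tau_1,\sigma]=\tau_1\tau_2$ represents $\delta_X$ by \eqref{eq:pants}.
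\end{proof}

\subsection{Proof of the main theorem}
\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In cases (i) and (ii), take $a,c,x$ from Proposition \ref{pro:ci}. In case (iii), take the deck transformation $a$, the antiholomorphic involution $c$, and the unique point $x$ over a real point of the branch divisor. Both involutions fix $x$, and the fixed set of $a$ has complex codimension one there.

In all three cases the $(-1)$-eigenspace of $da_x$ is a complex line. The map $dc_x$ preserves this line because it commutes with $da_x$, and reverses its orientation because it is antilinear. The holomorphic map $a$ preserves the orientation of $X$, and so does $c$, since the complex dimension is even. Thus Proposition \ref{pro:root} applies. Case (iv) is the second alternative of Proposition \ref{pro:sum}, and case (v) follows from the first by induction on the number of summands.
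\end{proof}

\end{document}
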